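# Rigidity of Adiabatic Solutions in General Relativity and a Corrected Manton Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

Kutluk, Seraj and Van den Bleeken describe slow vacuum solutions in a bounded region as null geodesics on a space of boundary diffeomorphisms. Their description relies on the conjecture that the Hamiltonian constraint selects exactly one bulk vector field for given boundary values. We settle this conjecture on simply connected Ricci-flat slices with connected boundary, in every dimension. Uniqueness holds, but existence fails: every boundary preserving solution of the constraints is a Killing field plus a gradient. On ellipsoids, including balls, and on generic Euclidean domains of dimension at least three, only Killing fields remain. Some strictly convex domains arbitrarily close to the ball do carry other solutions.

We then give a version of the null geodesic description that needs no conjecture. For a strictly convex domain in $\mathbb R^3$, the metric on the space of vacua is nondegenerate, and every curve of vacua is followed by metrics solving the Einstein equations to any order in the velocity. The curve is a null geodesic exactly when the boundary force and the Brown–York energy vanish at second order.

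## 1 Introduction: Flat Slices, Rigid Boundaries

Slow solutions of a field theory are often well described by geodesics on its space of static solutions [5]. When space has a boundary, symmetries alone can generate such a space, since gauge transformations acting on the boundary relate distinct configurations.

### 1.1 Adiabatic Solutions and the Hamiltonian Constraint

This idea was applied to general relativity in [2] and developed in the thesis [1]. One considers metrics

$$ds^2=-dt^2+\phi_t^*h, \tag{1.1}$$

where $h$ is Ricci-flat and $\phi_t$ preserves the boundary. The momentum constraint fixes the generator $\chi$ of $\phi_t$ in terms of its boundary value, up to an exact part. This defines an indefinite metric on boundary diffeomorphisms through an operator $\mathbb D$. The integrated Hamiltonian constraint forces the motion to be null.

The pointwise Hamiltonian constraint is a 2-Hessian type equation for the exact part. It is conjectured in [1, §5.3] to have a unique solution, and the main result of [1] is conditional on this. The later works [3, 4] reduce the planar case to a Monge–Ampère equation. They find no nontrivial solution on the disc and only a singular one on the ellipse. The review [4] ends with three questions:

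1. Does the Hamiltonian constraint fix the exact part?
2. Does $\ker\mathbb D$ consist only of isometries?
3. Is there a planar domain with a nontrivial solution?

### 1.2 Review of this Paper

We answer all three. After the setup of Section 2, we show in Section 3 that a solution can be cut along the zero set of its divergence. Section 4 uses this to prove structure, rigidity and uniqueness theorems. Section 5 disproves existence on every Euclidean domain of dimension $d\ge3$ in our class, computes $\ker\mathbb D$ for convex boundaries, and proves the corrected approximation. Section 6 treats ellipsoids, generic domains and an exceptional family.

The closest precedent for Section 3 is the surgery of Huang and Wu [6] on graphs of nonnegative scalar curvature, which builds on a lemma of Sacksteder [7]. Their tensor satisfies the Codazzi equation everywhere. Ours need not, and our background may be curved. Extending Killing fields from data on a hypersurface is a known idea; see [8]. The expansion in Section 5 is of post-Newtonian type, and reading boundary dynamics from the Brown–York tensor is familiar from the fluid/gravity correspondence [9].

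## 2 Motivation and Setup

### 2.1 Constraints

Throughout, $(M,h)$ is a compact, simply connected Ricci-flat manifold of dimension $d\ge2$ with smooth connected boundary $\Sigma$. This includes the topological balls of [2, 3]. The outward unit normal is $n$, the induced metric is $\gamma$, and $A(X,Y)=\langle\nabla_Xn,Y\rangle$. Strictly convex means $A>0$.

Fields are smooth up to $\Sigma$ unless stated otherwise, and vectors are identified with one-forms. Open sets, closures and boundaries $\partial U$ are taken relative to $M$. We write $\mathfrak k$ for the space of all Killing fields, tangent to $\Sigma$ or not.

Split the derivative of a vector field $\chi$ into symmetric and antisymmetric parts, and set

$$\nabla_i\chi_j=K_{ij}+F_{ij},\qquad \theta=\operatorname{tr}K,\qquad T=\theta h-K .$$

The constraints for (1.1) are

$$\nabla^iT_{ij}=0\quad(\text{equivalently } \mathrm d^\dagger \mathrm d\chi=0), \tag{2.1}$$

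$$|K|^2=\theta^2. \tag{2.2}$$

A *solution* is a field satisfying both. It is *boundary preserving* if $\chi\cdot n=0$ on $\Sigma$. By (2.2), $K=0$ wherever $\theta=0$. Moreover the eigenvalues of $K$ lie in $[-|\theta|,|\theta|]$, so

$$\operatorname{sgn}(\theta)\,T\ge0. \tag{2.3}$$

The following is a variant of the extension result in [1, 2].

**Lemma 2.1.** *Given a two-form $\omega$ on $M$ and a tangent field $\zeta$ on $\Sigma$, there is a field $\beta$ with $\mathrm d^\dagger \mathrm d\beta=\mathrm d^\dagger\omega$ and $\beta|_\Sigma=\zeta$, depending linearly and continuously on the data. If $\mathrm d^\dagger \mathrm du=0$ and $u|_\Sigma=0$, then $\mathrm du=0$.*

*Proof.* Extend $\zeta$ to a field $\beta_0$. By the Hodge–Morrey decomposition [10], $\omega-\mathrm d\beta_0$ is a coclosed form plus $\mathrm d\alpha$, where $\alpha$ has no tangential part on $\Sigma$. Take $\beta=\beta_0+\alpha+\mathrm df$, with $f=0$ and $\partial_nf=-\alpha(n)$ on $\Sigma$. The last assertion follows by pairing the equation with $u$ and integrating by parts. ∎

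### 2.2 Metric on the Space of Vacua

Extend tangent fields $\zeta,\zeta'$ on $\Sigma$ to fields satisfying (2.1). Up to a constant factor, the metric of [1–3] is

$$Q(\zeta,\zeta')=\int_M(K\cdot K'-\theta\theta')=\int_\Sigma K(n,\zeta')=\int_MF\cdot F'-\int_\Sigma A(\zeta,\zeta'). \tag{2.4}$$

The second form follows from (2.1). The third follows by polarizing the identity

$$|K|^2-\theta^2=|F|^2+\operatorname{div}(\nabla_\chi\chi-\theta\chi).$$

By Lemma 2.1, $Q$ does not depend on the extensions. The operator $\mathbb D$ sends $\zeta$ to the tangential part of $2K(n,\cdot)$, so $\ker\mathbb D$ is the radical of $Q$. We abbreviate $Q(\zeta)=Q(\zeta,\zeta)$.

A boundary gradient $\nabla\varphi$ extends to a bulk gradient, so

$$Q(\nabla\varphi,\zeta')=-\int_\Sigma A(\nabla\varphi,\zeta'). \tag{2.5}$$

Also, as in [2], solving a Neumann problem splits any extension as

$$\chi=\eta+\nabla f,\qquad \operatorname{div}\eta=0,\qquad \eta\cdot n=0 . \tag{2.6}$$

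Then $Q(\eta|_\Sigma)=\int_M|K_\eta|^2$, which is positive unless $\eta$ is Killing.

## 3 Mathematics for the Hamiltonian Constraint

For a boundary preserving field, $\int_M\theta=0$. A solution with $K\not\equiv0$ must therefore pass between the two halves of the cone (2.2), through the vertex $K=0$. We first study a single zero of $\theta$, and then the sets that separate the two signs. In this section $\chi$ is any solution.

### 3.1 Zeros of the Divergence

**Lemma 3.1.** *Let $\theta(p)=0$ and $\alpha=\mathrm d\theta(p)$. Then $\nabla K(p)=|\alpha|^{-2}\alpha\otimes\alpha\otimes\alpha$, read as zero if $\alpha=0$. In particular $\nabla K(p)$ is totally symmetric.*

*Proof.* Since $K(p)=0$, the quadratic term in the Taylor expansion of (2.2) gives

$$|\nabla_vK|^2=\alpha(v)^2\quad\text{for all }v .$$

At a boundary point this holds for inward $v$, and hence for all $v$. So $v\mapsto\nabla_vK$ vanishes on $\ker\alpha$.

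If $\alpha\ne0$, then $\nabla_vK=\alpha(v)S$ for a symmetric $S$ with $|S|=1$. Equation (2.1) says $S\alpha=\alpha$. A symmetric matrix of norm one with an eigenvalue one is the projection onto that eigenvector. ∎

### 3.2 Killing Transport

Write $J(\chi)=(\chi,F)$, a section of $TM\oplus\Lambda^2T^*M$. This bundle carries Kostant's connection $\mathcal D$ [11], which differs from $\nabla$ by terms of order zero. By the Ricci identity, every vector field satisfies

$$\mathcal D_kJ(\chi)=\big(K_{kj},\ \nabla_iK_{jk}-\nabla_jK_{ik}\big).$$

Killing fields give parallel sections, so $\xi\in\mathfrak k$ is determined by $J(\xi)$ at one point. Lemma 3.1 gives

$$\mathcal DJ(\chi)=0\quad\text{wherever }\theta=0. \tag{3.1}$$

We use two classical results.

- An Einstein metric is analytic in harmonic coordinates [12].
- On a simply connected analytic Riemannian manifold, suppose that at a point $q$ a local field $X$ satisfies $\mathcal L_Xh=0$ and $\mathcal L_X\nabla^j\mathrm{Rm}=0$ for all $j\ge0$. Then $J(X)(q)=J(\xi)(q)$ for a global Killing field $\xi$ (Nomizu [13]).

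We apply the second result to the interior of $M$. The field $\xi$ extends smoothly to $\Sigma$ by $\mathcal D$-parallel transport.

Call an open set $U\subset M$ a *chamber* if $U=\operatorname{int}\overline U$ and $\theta=0$ on $\partial U$.

**Lemma 3.2.** *If $U$ is a chamber and $p\in\partial U$, then $J(\chi)(p)=J(\xi)(p)$ for some $\xi\in\mathfrak k$.*

For Euclidean domains this is automatic, and the proof may be skipped.

*Proof.* The conclusion is a closed condition on $p$. Every neighborhood of a point of $\partial U$ meets both $U$ and $M\setminus\overline U$, so $\partial U\setminus\Sigma$ is dense in $\partial U$. It is therefore enough to find one such point in each small interior ball $B$ meeting $\partial U$.

Choose $q\in\partial U\cap B$ at which the order $m$ of vanishing of $K$ is least. We will find a local field $X$ with $J(X)(q)=J(\chi)(q)$ such that $\mathcal L_Xh$ vanishes to infinite order at $q$. Then all $\mathcal L_X\nabla^j\mathrm{Rm}$ vanish at $q$, and Nomizu's theorem applies. If $m=\infty$, take $X=\chi$.

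If $m<\infty$, some derivative of order $m-1$ of a component of $K$ vanishes on $\partial U\cap B$ and has nonzero differential at $q$. Near $q$, the set $\partial U$ thus lies in a smooth hypersurface $\Gamma$. Each local side of $\Gamma$ lies either in $U$ or in $M\setminus\overline U$, and both cases occur. Hence $\partial U=\Gamma$ near $q$.

Use Gaussian coordinates $h=ds^2+\gamma_{ab}(s,y)\,dy^ady^b$ with $\Gamma=\{s=0\}$. On $\Gamma$ we have $K=0$, and $\mathrm d\theta$ is normal. Lemma 3.1 then gives $K_{ab}=O(s^2)$. Define $X$ by

$$\partial_sX^s=0,\qquad \partial_sX^a=-\gamma^{ab}\partial_bX^s,\qquad X|_\Gamma=\chi|_\Gamma .$$

The tensor $k=\mathcal L_Xh$ satisfies $k(\partial_s,\cdot)=0$. Since $\chi$ obeys the same differential equations on $\Gamma$, we have $X-\chi=O(s^2)$. The tangential components of $\mathcal L_{X-\chi}h$ contain no $s$-derivative of $X-\chi$, so $k=O(s^2)$.

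Finally, $k$ solves the linearized equation $\mathrm{Ric}'(k)=\mathcal L_X\mathrm{Ric}=0$. Its tangential part expresses $\partial_s^2k$ linearly through $\partial_sk$, $k$ and tangential derivatives of $k$. Thus $k=O(s^j)$ with $j\ge2$ implies $k=O(s^{j+1})$, and $k$ vanishes to infinite order. ∎

### 3.3 Cutting a Solution

If a smooth tensor $S$ vanishes on the boundary of an open set $U$, then $1_US$ is Lipschitz and

$$\nabla(1_US)=1_U\nabla S\quad\text{almost everywhere}. \tag{3.2}$$

This needs no regularity of $\partial U$, because the derivative of a Lipschitz function vanishes almost everywhere on its zero set.

**Proposition 3.3.**

(a) *For each chamber $U$ there is a $C^1$ field $\chi_U$ with $\nabla_{(i}\chi_{U\,j)}=1_UK_{ij}$.*

(b) *Let $\Omega$ be a component of $\{\theta>0\}$ and $W$ a component of $M\setminus\overline\Omega$. There is a single Killing field $\xi_W$ such that $\chi-\xi_W$ and its first derivatives vanish on all of $\partial W$.*

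*Proof.* Take a basis $\xi_I$ of $\mathfrak k$. The sections $J(\xi_I)$ are pointwise independent, so we can write

$$J(\chi)=\kappa^IJ(\xi_I)+\rho,$$

with smooth functions $\kappa^I$ and with $\rho$ pointwise orthogonal to every $J(\xi_I)$.

On $\partial U$, Lemma 3.2 gives $\rho=0$. Differentiating the orthogonality relations shows that $\mathcal D\rho$ is also orthogonal to the $J(\xi_I)$ there. By (3.1), $\mathrm d\kappa^I\,J(\xi_I)+\mathcal D\rho=0$ on $\partial U$, so both terms vanish. In particular $r=\chi-\kappa^I\xi_I$ and $\nabla r$ vanish on $\partial U$.

By (3.2), the forms $1_U\,\mathrm d\kappa^I$ are Lipschitz and closed. Since $M$ is simply connected, they equal $\mathrm d\mu^I$ for $C^1$ functions $\mu^I$. Put

$$\chi_U=\mu^I\xi_I+1_Ur .$$

As the $\xi_I$ are Killing,

$$\nabla_{(i}\chi_{U\,j)}=1_U\big(\partial_{(i}\kappa^I\,\xi_{I\,j)}+\nabla_{(i}r_{j)}\big)=1_UK_{ij}.$$

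This proves (a).

For (b), note that $W=\operatorname{int}\overline W$ and $\partial W\subset\partial\Omega\subset\{\theta=0\}$, so we may take $U=W$. The function $\mu^I$ is constant on the connected open set $\Omega$, and $\mu^I-\kappa^I$ is constant on $W$. Since $\partial W\subset\overline\Omega\cap\overline W$, each $\kappa^I$ is constant on $\partial W$. These constants define $\xi_W$. On $\partial W$ we then have $J(\chi)=J(\xi_W)$ and $K=0$, as required. ∎

## 4 Adiabatic Solutions of the Constraints

We now apply the cutting procedure three times. It determines the coexact part of a solution, gives a criterion for rigidity, and proves uniqueness.

### 4.1 The Coexact Part

**Theorem 4.1.** *Every boundary preserving solution has the form $\chi=\xi+\nabla f$ with $\xi\in\mathfrak k$. On a Euclidean domain, $\mathrm d\chi$ is therefore constant.*

*Proof.* If $K\equiv0$ there is nothing to prove. Otherwise $\theta$ takes both signs, and sets $\Omega,W$ as in Proposition 3.3(b) exist.

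The two-form $G=\mathrm d(\chi-\xi_W)$ is closed. It is coclosed by (2.1), which Killing fields also satisfy, and it vanishes on $\partial W$. By (3.2), $1_WG$ is weakly closed and coclosed. So both $G$ and $1_WG$ are harmonic, and hence analytic, in the interior of $M$.

Since $1_WG$ vanishes on $\Omega$, it vanishes identically. Thus $G=0$ on $W$, and so on $M$. Simple connectivity gives $\chi-\xi_W=\nabla f$. ∎

### 4.2 Rigidity

**Lemma 4.2.** *Let $\chi$ be a boundary preserving solution with $K\not\equiv0$. For some $\Omega,W$ as in Proposition 3.3(b),*

$$\int_{W\cap\Sigma}\xi_W\cdot n\ne0 .$$

*Proof.* Fix $\Omega$. Apply the divergence theorem to the Lipschitz field $1_W(\chi-\xi_W)$. Since $\chi\cdot n=0$,

$$\int_W\theta=-\int_{W\cap\Sigma}\xi_W\cdot n .$$

On the other hand, $0=\int_M\theta=\int_\Omega\theta+\sum_W\int_W\theta$, and the first term is positive. ∎

For $\xi\in\mathfrak k$, let

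$$Z(\xi)=\{y\in\Sigma:\ \xi\cdot n=0\ \text{ and }\ \mathrm d_\Sigma(\xi\cdot n)=0\text{ at }y\}$$

be the set of degenerate zeros of its normal component.

**Theorem 4.3.** *Suppose that $\Sigma\setminus Z(\xi)$ is connected or empty for every $\xi\in\mathfrak k$. Then every boundary preserving solution is Killing. Consequently every metric (1.1) satisfying the constraints is independent of $t$.*

*Proof.* Suppose $K\not\equiv0$, and take $W$ from Lemma 4.2. At points of $\partial W\cap\Sigma$, the fields $\chi$ and $\xi_W$ agree to first order. As $\chi\cdot n\equiv0$, these points lie in $Z(\xi_W)$.

The connected set $\Sigma\setminus Z(\xi_W)$ thus avoids $\partial W$, so it lies inside $W$ or is disjoint from $W$. Since $\xi_W\cdot n=0$ on $Z(\xi_W)$, the integral in Lemma 4.2 equals either $0$ or

$$\int_\Sigma\xi_W\cdot n=\int_M\operatorname{div}\xi_W=0 .$$

This is a contradiction. ∎

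In particular, a slice without Killing fields admits only $\chi=0$.

### 4.3 Uniqueness

Comparison principles for 2-Hessian equations assume a sign for $\theta$, which is not available here. We use Proposition 3.3(a) instead.

**Theorem 4.4.** *Two solutions that agree on $\Sigma$ agree on $M$.*

*Proof.* Let $u=\chi_1-\chi_2$. By Lemma 2.1, $\mathrm du=0$. On $\Sigma$ the tensor $\nabla u$ is then symmetric and vanishes in tangential directions, so it is a multiple of $n\otimes n$. Therefore $T_1n=T_2n$ on $\Sigma$.

Put $s_i=\operatorname{sgn}\theta_i$ and $P_i=s_iT_i$. By (2.1), (2.3) and (3.2), each $P_i$ is Lipschitz, divergence free and positive semidefinite. We claim that

$$P_1n=P_2n\quad\text{on }\Sigma .$$

Where the common value $T_i(n,n)$ is nonzero, both $s_i$ equal its sign. Where it is zero, semidefiniteness gives $P_in=0$. This proves the claim.

Apply Proposition 3.3(a) to $\chi_2$ with $U=\operatorname{int}\overline{\{\theta_2>0\}}$. The field $Y=2(\chi_2)_U-\chi_2$ has symmetrized derivative $s_2K_2$. Integrating by parts twice,

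$$\int_MP_1\cdot s_2K_2=\int_\Sigma P_1(n,Y)=\int_\Sigma P_2(n,Y)=\int_MP_2\cdot s_2K_2=0,$$

where the last equality is (2.2). The first integrand equals

$$|K_1||K_2|-s_1s_2\,K_1\cdot K_2,$$

which is nonnegative by Cauchy–Schwarz. It therefore vanishes, and $\theta_1\theta_2=K_1\cdot K_2$ everywhere. It follows that $u$ itself satisfies (2.2). So $u$ is a boundary preserving solution with $J(u)=0$ on $\Sigma$.

Suppose $u$ is not Killing, and apply Lemma 4.2 to it. If $\partial W$ meets $\Sigma$, then $J(\xi_W)=0$ at that point, so $\xi_W=0$. If it does not, then $W\cap\Sigma$ is empty or all of $\Sigma$. In every case the integral in Lemma 4.2 vanishes, a contradiction. Hence $u$ is Killing, and $J(u)|_\Sigma=0$ gives $u=0$. ∎

**Summary:** A boundary vector field has at most one extension solving both constraints. It can have one only if its exterior derivative lies in a fixed finite dimensional space. Under the hypothesis of Theorem 4.3, it has one only if it comes from an isometry.

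## 5 Structure of the Space of Vacua

The metric $Q$ was defined from the momentum constraint alone, so the results above leave it intact. We first show that its null cone is much larger than the set of boundary values of solutions. We then compute its radical and show how its null geodesics arise from the Einstein equations.

### 5.1 Null Vectors without a Bulk Solution

Nullity is necessary for existence by (2.4), so the conjecture should be read as a claim about null $\zeta$. Even this version fails.

**Corollary 5.1.** *Let $M\subset\mathbb R^d$ with $d\ge3$. The boundary values of boundary preserving solutions lie in a closed subspace $L$ of infinite codimension. The null vectors outside $L$ are dense in the null cone of $Q$.*

*Proof.* Let $L$ consist of the $\zeta$ for which $\mathrm d\zeta$ is the pullback to $\Sigma$ of a constant two-form. Theorem 4.1 gives the inclusion, and the codimension is infinite since $\dim\Sigma\ge2$.

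The form $Q$ is indefinite. Indeed, $A>0$ near a point of $\Sigma$ farthest from the origin, so (2.5) gives a negative vector. Applying (2.6) to some $\zeta\notin L$ gives a positive one.

Given a null $\zeta_0$, choose a finite dimensional space $V$ containing $\zeta_0$, a vector of each sign, and two vectors independent modulo $L$. A dense part of the null cone in $V$ is a smooth hypersurface, while $V\cap L$ has codimension at least two. So $\zeta_0$ is a limit of null vectors outside $L$. ∎

### 5.2 The Kernel of $\mathbb D$

**Proposition 5.2.** *If $A\ge0$, then*

$$\ker\mathbb D=\{\xi|_\Sigma:\ \xi\in\mathfrak k,\ \xi\cdot n=0\}+\{\nabla\varphi:\ A(\nabla\varphi,\cdot)=0\}.$$

*In particular, $Q$ is nondegenerate modulo isometries when $\Sigma$ is strictly convex.*

*Proof.* Both summands lie in the kernel by (2.4) and (2.5). Conversely, let $\zeta\in\ker\mathbb D$ and write $\zeta=\eta|_\Sigma+\nabla\varphi$ using (2.6). Then

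$$0\le\int_M|K_\eta|^2=Q(\zeta-\nabla\varphi)=Q(\nabla\varphi)=-\int_\Sigma A(\nabla\varphi,\nabla\varphi)\le0 .$$

So $\eta$ is Killing and $A(\nabla\varphi,\cdot)=0$. ∎

Convexity alone is not enough. If a smooth convex capsule has a cylindrical middle part along the $x_1$-axis, every $\varphi(x_1)$ supported in that part gives an element of the kernel. The kernel is then infinite dimensional.

### 5.3 A Corrected Manton Approximation

At velocity $\epsilon$, the terms in (2.2) have size $\epsilon^2$. A displacement $\epsilon^2k$ away from the vacua contributes to the Hamiltonian constraint at the same order, through the linearized scalar curvature $R'(k)$. The ansatz (1.1) omits this term, and we now restore it.

Let $M\subset\mathbb R^3$ be strictly convex. Take any smooth curve of diffeomorphisms of $\Sigma$, starting at the identity, with parameter $\tau\in[0,1]$ and velocity $\zeta$. Extending $\zeta$ by Lemma 2.1 and integrating gives flat metrics $h_\tau=\phi_\tau^*\delta$ for which $K=\frac12\partial_\tau h_\tau$ satisfies (2.1). Unhatted geometric quantities below refer to $h_\tau$.

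The geodesic equation of $Q$, derived in [3], says that the one-form density $\mathbb D\zeta\otimes\mathrm{vol}$ is carried by the flow. In fixed coordinates on $M$, with coordinate vectors $e_a$ along $\Sigma$, it reads

$$\partial_\tau p_a=0,\qquad p_a=\sqrt\gamma\,K(n,e_a). \tag{5.1}$$

A *slow metric over the curve* is a family

$$g_\epsilon=-N^2dt^2+\hat h_{ij}(dx^i+N^idt)(dx^j+N^jdt)\quad\text{on }[0,1/\epsilon]\times M$$

with the following properties:

- The coefficients are smooth in $(\epsilon,\tau=\epsilon t,x)$.
- They satisfy $(N,N^i,\hat h)=(1,0,h_\tau)+O(\epsilon^2)$.
- On $\Sigma$ we have exactly $N=1$, $N^i=0$ and $\hat h|_{T\Sigma}=\gamma_\tau$.

Here $O(\epsilon^j)$ means $\epsilon^j$ times a smooth function of $(\epsilon,\tau,x)$.

Let $\hat n,\hat A$ refer to $\hat h$, put $H=\operatorname{tr}A$ and $\hat H=\operatorname{tr}\hat A$, and let $D$ be the connection of $\gamma_\tau$. Up to constant factors, the Brown–York energy and spatial stress [14] are

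$$\mathcal E=\int_\Sigma(H-\hat H),\qquad \sigma_{ab}=\hat A_{ab}-(\hat H+\partial_{\hat n}N)\gamma_{ab}.$$

We call $D^b\sigma_{ab}$ the boundary force.

**Theorem 5.3.**

(a) *For every such curve and every $\ell$, there is a slow metric over it with $\mathrm{Ric}(g_\epsilon)=O(\epsilon^\ell)$.*

(b) *Every slow metric with $\mathrm{Ric}(g_\epsilon)=O(\epsilon^3)$ satisfies*

$$\mathcal E=\tfrac12\epsilon^2Q(\zeta)+O(\epsilon^3),\qquad \sqrt\gamma\,D^b\sigma_{ab}=-\epsilon^2\,\partial_\tau p_a+O(\epsilon^3).$$

*Thus the curve is a null geodesic if and only if both energy and force vanish at order $\epsilon^2$.*

We use two known solvability results.

- On a star-shaped domain in $\mathbb R^3$, every smooth divergence free symmetric tensor is the linearized Einstein tensor of a smooth $k$. This is the Beltrami representation, and [15] gives an integral formula for $k$.
- On a closed strictly convex surface in $\mathbb R^3$, every smooth symmetric two-tensor equals $(\mathcal L_Y\delta)|_{T\Sigma}$ for a smooth $\mathbb R^3$-valued field $Y$, unique up to rigid motions. This is the linearized Weyl problem [16].

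Both problems have continuous linear solution operators on smooth fields. For the second, this follows from the open mapping theorem.

*Proof.* List Ricci components in the order $(R_{00},R_{0i},R_{ij})$. By flatness and (2.1), the metric $-dt^2+h_{\epsilon t}$ has Ricci tensor

$$\epsilon^2\big(-\partial_\tau\theta-|K|^2,\ \ 0,\ \ \partial_\tau K+\theta K-2K^2\big). \tag{5.2}$$

Now add $\epsilon^j(\Phi,\beta,k)$, with $j\ge2$, to the lapse, shift and spatial metric of a slow metric. Each $t$-derivative costs a factor $\epsilon$, so the leading change is the linearization about $-dt^2+h_\tau$ with $\tau$ frozen. The Ricci tensor changes by

$$\epsilon^j\big(\Delta\Phi,\ \ \tfrac12\mathrm d^\dagger \mathrm d\beta,\ \ \mathrm{Ric}'(k)-\nabla^2\Phi\big)+O(\epsilon^{j+1}), \tag{5.3}$$

where $\nabla^2\Phi$ is the Hessian and $\Delta\Phi$ is its trace.

(a) Suppose $\mathrm{Ric}(g_\epsilon)=\epsilon^j(a,b,c)+O(\epsilon^{j+1})$. By (5.2) we can start with $j=2$. The leading order of the contracted Bianchi identity is

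$$\operatorname{div}b=0,\qquad \operatorname{div}\big(c-\tfrac12(\operatorname{tr}c)h\big)=-\tfrac12\,\mathrm da. \tag{5.4}$$

First solve $\Delta\Phi=-a$ with $\Phi|_\Sigma=0$. Next, $b$ is coexact by (5.4) and the Poincaré lemma. Lemma 2.1 therefore gives $\beta$ with $\frac12\mathrm d^\dagger \mathrm d\beta=-b$ and $\beta|_\Sigma=0$.

Finally put $B=\nabla^2\Phi-c$. By (5.4),

$$\operatorname{div}\big(B-\tfrac12(\operatorname{tr}B)h\big)=\tfrac12\mathrm d\Delta\Phi+\tfrac12\mathrm da=0 .$$

The Beltrami representation gives $k$ with $\mathrm{Ric}'(k)=B$. Adding $\mathcal L_Yh$ to $k$ does not change this equation. By the linearized Weyl problem, we can choose $Y$ so that $k|_{T\Sigma}=0$.

All these problems can be solved on the fixed Euclidean domain and pulled back by $\phi_\tau$, so the solutions are smooth in $\tau$. By (5.3), the corrected metric is a slow metric with Ricci tensor $O(\epsilon^{j+1})$. Induction proves (a).

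(b) Write $N=1+\epsilon^2\Phi+O(\epsilon^3)$ and $\hat h=h+\epsilon^2k+O(\epsilon^3)$. Equations (5.2) and (5.3) give

$$\mathrm{Ric}'(k)-\nabla^2\Phi=-(\partial_\tau K+\theta K-2K^2),\qquad R'(k)=|K|^2-\theta^2. \tag{5.5}$$

We have $R'(k)=\operatorname{div}\operatorname{div}k-\Delta\operatorname{tr}k$. Since $k|_{T\Sigma}=0$, the variation of the mean curvature is

$$2H'(k)=\partial_n\operatorname{tr}k-(\operatorname{div}k)(n)-D^a\big(k(n,e_a)\big).$$

Hence $\int_MR'(k)=-2\int_\Sigma H'(k)$. With (5.5) and (2.4), this is the formula for $\mathcal E$.

The Codazzi equation and $\Phi|_\Sigma=0$ give

$$D^b\sigma_{ab}=\mathrm{Ric}(\hat h)(\hat n,e_a)-\partial_a\partial_{\hat n}N=\epsilon^2\big(\mathrm{Ric}'(k)-\nabla^2\Phi\big)(n,e_a)+O(\epsilon^3).$$

Use an outward increasing defining function $r$ of $\Sigma$ as a coordinate. Then $p_a=\sqrt h\,K^r{}_a$, and $\partial_\tau h=2K$ yields

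$$\partial_\tau p_a=\sqrt\gamma\,(\partial_\tau K+\theta K-2K^2)(n,e_a).$$

The force formula now follows from (5.5). ∎

## 6 General Relativity on a Ball and Other Domains

It remains to test the hypothesis of Theorem 4.3. We begin with the ball studied in [1] and the ellipsoid proposed there as a next example. We then treat generic domains and show that the hypothesis cannot be dropped.

### 6.1 Balls and Ellipsoids

**Proposition 6.1.** *On a solid ellipsoid in $\mathbb R^d$, $d\ge2$, every boundary preserving solution is a Killing field tangent to the boundary. On a ball these are the rotations.*

*Proof.* Let $\Sigma=\{x\cdot Cx=1\}$ with $C$ positive definite. For $\xi\in\mathfrak k$ we have $\xi\cdot n=P(x)/|Cx|$, where $P=\xi\cdot Cx$ has degree at most two.

Homogenize $P$ and $x\cdot Cx-1$ to symmetric bilinear forms $\hat P$ and $\hat q$ on $\mathbb R^{d+1}$. The form $\hat q$ is Lorentzian, and $(x,1)$ is $\hat q$-null for $x\in\Sigma$. By Lagrange multipliers, a point $x\in\Sigma$ lies in $Z(\xi)$ exactly when

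$$(x,1)\in\ker(\hat P-\lambda\hat q)\quad\text{for some real }\lambda .$$

Kernels for different $\lambda$ are $\hat q$-orthogonal, and orthogonal null vectors are proportional. So only one $\lambda$ occurs. If $Z(\xi)$ is nonempty, it equals $\Sigma\cap\Pi$ for the affine subspace $\Pi$ determined by that kernel.

If $\dim\Pi\le d-2$, then $\Sigma\setminus\Pi$ is connected. Otherwise $\hat P-\lambda\hat q$ has rank at most one, so $P$ does not change sign on $\Sigma$. Since $\int_\Sigma\xi\cdot n=0$, we get $Z(\xi)=\Sigma$. Theorem 4.3 applies. ∎

**Example 6.1.** On the unit ball in $\mathbb R^3$, the field $\eta=x_3(x_1\partial_2-x_2\partial_1)$ is tangent to the boundary, divergence free and harmonic. Equations (2.4) and (2.5) give

$$Q(\eta)=\frac{4\pi}{15},\qquad Q(\nabla^\Sigma x_3)=-\frac{8\pi}{3},\qquad Q(\eta,\nabla^\Sigma x_3)=0 .$$

Thus $\sqrt{10}\,\eta+\nabla^\Sigma x_3$ is null. It is not a rotation, so no choice of exact part solves the Hamiltonian constraint for it.

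### 6.2 Generic Domains

**Proposition 6.2.** *Let $M\subset\mathbb R^d$ with $d\ge3$. For a residual set of embeddings of $\Sigma$ near the given one in the $C^\infty$ topology, the enclosed domain has $\chi=0$ as its only boundary preserving solution.*

*Proof.* Let $m=\dim\mathfrak k$ and $\xi\ne0$. A point belongs to $Z(\xi)$ when

$$\xi\cdot n=0,\qquad A(\xi,e)+\langle\nabla_e\xi,n\rangle=0\quad\text{for all tangent }e. \tag{6.1}$$

Where $\xi\ne0$, these are $d$ independent conditions on the 2-jet of the embedding. Consider the $m$-tuples of 2-jets that satisfy them for a common unit $\xi\in\mathfrak k$ not vanishing at the $m$ points. In coordinates, these tuples form a semialgebraic set of codimension at least

$$md-(m-1)>m(d-1)=\dim\Sigma^m .$$

The multijet transversality theorem [17] says that generic maps are transverse, at tuples of distinct points, to any countable family of submanifolds of the multijet space. Generic embeddings therefore avoid this set. For them, each $Z(\xi)$ with $\xi\neq0$ has fewer than $m$ points where $\xi$ does not vanish.

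At a point of $Z(\xi)$ where $\xi=0$, equation (6.1) and antisymmetry give $\nabla_n\xi=0$. The affine subspace $\{\xi=0\}$ has codimension at least two and contains the direction $n$, so it meets $\Sigma$ transversally there.

Hence the closed set $Z(\xi)$ lies in a finite set together with a submanifold of codimension at least two in $\Sigma$. As $\dim\Sigma\ge2$, its complement is connected and nonempty. Theorem 4.3 applies, and no nonzero Killing field is tangent to $\Sigma$. ∎

### 6.3 An Exceptional Family

**Example 6.2.** In any dimension $d\ge2$, consider the Liénard type field

$$\chi=(-x_2+ax_1^2)\,\partial_1+x_1\partial_2 .$$

It has $K=2ax_1\,dx_1\otimes dx_1$, which satisfies both constraints and is nonzero for $a\ne0$. Define

$$I_a=x_1^2e^{-2ax_2}+\frac{1-(1+2ax_2)e^{-2ax_2}}{2a^2}+\sum_{j\ge3}x_j^2 .$$

Then

$$\partial_1I_a=2x_1e^{-2ax_2},\qquad \partial_2I_a=2(x_2-ax_1^2)e^{-2ax_2},$$

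so $\chi(I_a)=0$. As $a\to0$, $I_a\to|x|^2$ smoothly on compact sets. For small $a$, the set $\{I_a\le1,\ |x|<2\}$ is therefore a strictly convex domain with analytic boundary, and $\chi$ is tangent to that boundary.

These domains converge to the ball, and each carries a solution that is not Killing. For $d=2$ this answers the third question of [4].

## 7 Discussion

The Hamiltonian constraint determines the exact part whenever a solution exists, but it is solvable only for exceptional boundary values. On the ball, and on generic domains of dimension at least three, every metric (1.1) that satisfies the constraints is static. The identification in [1] of boundary diffeomorphisms with bulk diffeomorphisms obeying both constraints therefore fails.

The null geodesic description survives once the slices may leave the space of vacua at second order. For strictly convex domains in $\mathbb R^3$, Proposition 5.2 and Theorem 5.3 establish it without any conjecture. Null geodesics are the motions with no boundary force and no Brown–York energy at that order.

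**Open issues.** Theorem 5.3 gives solutions to arbitrarily high order, uniformly for times up to $1/\epsilon$. We have not shown that exact solutions stay close to them. The theorem applies to any given smooth curve, and we have not studied the initial value problem for (5.1). We have also not classified the exceptional domains, or computed $\ker\mathbb D$ for nonconvex boundaries.

**Future directions.** Since Theorem 5.3 uses the Weyl problem, extending it to higher dimensions will need a different boundary condition or a new argument. It would also be useful to add a cosmological constant or matter, which changes the cone (2.2) responsible for rigidity.

## References

[1] E. Ş. Kutluk, *Adiabatic Solutions in General Relativity and Boundary Symmetries*, PhD thesis, arXiv:2103.11328.

[2] E. Ş. Kutluk, A. Seraj and D. Van den Bleeken, *Strolling along gravitational vacua*, JHEP 01 (2020) 184, arXiv:1904.12869.

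[3] E. Ş. Kutluk and D. Van den Bleeken, *Geodesic motion on the group of boundary diffeomorphisms from Einstein's equations*, arXiv:2106.13268.

[4] E. Ş. Kutluk, *Adiabatic solutions in general relativity as null geodesics on the space of boundary diffeomorphisms*, arXiv:2201.01986.

[5] N. S. Manton, *A remark on the scattering of BPS monopoles*, Phys. Lett. B 110 (1982) 54.

[6] L.-H. Huang and D. Wu, *Hypersurfaces with nonnegative scalar curvature*, J. Differential Geom. 95 (2013) 249, arXiv:1102.5749.

[7] R. Sacksteder, *On hypersurfaces with no negative sectional curvatures*, Amer. J. Math. 82 (1960) 609.

[8] M. T. Anderson, *Extension of symmetries on Einstein manifolds with boundary*, Selecta Math. 16 (2010) 343.

[9] G. Compère, P. McFadden, K. Skenderis and M. Taylor, *The holographic fluid dual to vacuum Einstein gravity*, arXiv:1103.3022.

[10] G. Schwarz, *Hodge Decomposition: A Method for Solving Boundary Value Problems*, Lecture Notes in Math. 1607, Springer, 1995.

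[11] B. Kostant, *Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold*, Trans. Amer. Math. Soc. 80 (1955) 528.

[12] D. DeTurck and J. Kazdan, *Some regularity theorems in Riemannian geometry*, Ann. Sci. École Norm. Sup. 14 (1981) 249.

[13] K. Nomizu, *On local and global existence of Killing vector fields*, Ann. of Math. 72 (1960) 105.

[14] J. D. Brown and J. W. York, *Quasilocal energy and conserved charges derived from the gravitational action*, Phys. Rev. D 47 (1993) 1407.

[15] S. H. Christiansen, K. Hu and E. Sande, *Poincaré path integrals for elasticity*, arXiv:1801.07058.

[16] L. Nirenberg, *The Weyl and Minkowski problems in differential geometry in the large*, Comm. Pure Appl. Math. 6 (1953) 337; see also C. Li and Z. Wang, arXiv:1603.01350, §3.

[17] M. Golubitsky and V. Guillemin, *Stable Mappings and Their Singularities*, Springer, 1973, Chapter II, §4.
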